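\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\par\vspace{2mm}\noindent\textbf{Proof:} }
\newcommand{\done}{\par\noindent\rule{5cm}{0.4pt}\par\vspace{2mm}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Classification of solvable cubic resonant systems}\\[10mm]
{\bf ABSTRACT}
\end{center}
Biasi, Bizo\'n and Evnin gave sufficient conditions for a cubic resonant system to have exact solutions $\alpha_n=f_n(b+na)p^n$. Their conditions lead to a one-parameter family of weights $f_n$ and to periodic energy returns. We find necessary and sufficient conditions. Apart from systems that transfer no energy within the ansatz, the weights form a three-parameter family, and the motion is given by elliptic functions. One parameter decides whether the energy transfer stays bounded or some solutions blow up in finite time. We prove that an extra conserved bilinear can exist only for the previously known weights. We also classify the systems for which $b+na$ can be replaced by a general polynomial of any higher degree. This gives invariant manifolds of every dimension filled with exact energy returns.

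\section{Introduction}

The subject of this article is the family of equations
\beq\label{res}
i\dot\alpha_n=\sum_{m=0}^\infty\ \sum_{k+l=n+m}C_{nmkl}\,\bar\alpha_m\alpha_k\alpha_l,\qquad n=0,1,2,\dots,
\eeq
for complex amplitudes $\alpha_n(t)$. The real {\em interaction coefficients} obey $C_{nmkl}=C_{mnkl}=C_{klnm}$. These {\em resonant systems} govern the slow dynamics of weakly nonlinear waves with equidistant linear frequencies, such as trapped Bose-Einstein condensates \cite{BBCE,GGT} and fields on spheres or in Anti-de Sitter space \cite{CF,CEL}. Each of them conserves
\beq
N=\sum_n|\alpha_n|^2,\qquad J=\sum_n n|\alpha_n|^2,\qquad H=\sum_{n+m=k+l}C_{nmkl}\,\bar\alpha_n\bar\alpha_m\alpha_k\alpha_l .
\eeq

Several of the physical examples have exact solutions
\beq\label{ans1}
\alpha_n=f_n\,\big(b(t)+n\,a(t)\big)\,p(t)^n
\eeq
with fixed real $f_n$. Biasi, Bizo\'n and Evnin \cite{BBE} traced this to two summation identities for $C$, which suffice for the ansatz to close and lead to $f_n^2=(G)_n/n!$ or $f_n^2=1/n!$. They proved that the spectrum $|\alpha_n|^2$ of these solutions is periodic and never turbulent. Under a stronger condition on $C$, they also obtained a conserved bilinear $Z$. The same class was studied further in \cite{BBE2}, and its origin in breathing modes was explained in \cite{E}. These works leave open whether other systems admit (\ref{ans1}), and whether the ansatz itself excludes turbulence.

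Explicit turbulent solutions have come from a different ansatz, $\alpha_0=b$, $\alpha_{n\ge1}=f_nc\,p^{n-1}$, which originates in the cubic Szeg\H o equation \cite{GG}. Finite-time cascades of this form were found in \cite{B,BG}. Recently, Biasi, Cownden, Evnin and Iturbe Jabaloyes \cite{BCEI} derived closure conditions for that ansatz, obtained a quadratic recursion for its weights, and showed that most couplings remain free. Their work is the closest in method to our section 2.

Our aim is to determine all systems (\ref{res}) that admit (\ref{ans1}) or, more generally,
\beq\label{ansd}
\M_d:\qquad \alpha_n=f_n\,A(n)\,p^n ,
\eeq
where $A$ ranges over all complex polynomials of a given degree $d\ge1$. The manifold $\M_d$ has complex dimension $d+2$.

In section 2 we solve this problem for $d=1$. Energy transfer within an invariant $\M_1$ is possible exactly when $F(x)=\sum_nf_n^2x^n$ satisfies
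\beq\label{ode}
FF''=\kappa F'^2+2\mu\,xF'F''+\nu\,x^2F''^2
\eeq
with constant $\kappa,\mu,\nu$. We give all the corresponding interaction coefficients. The weights of \cite{BBE} lie on the line $\mu=\nu=0$.

In section 3 we integrate the motion on $\M_1$. The harmonic oscillator of \cite{BBE} is replaced by a quartic one. If $\nu=0$, no solution develops a cascade. If $\nu>0$, the only other possibility, there are always solutions whose Sobolev norms blow up in finite time.

In section 4 we show that the systems with $(\mu,\nu)\ne(0,0)$ have no conserved bilinears besides $N$ and $J$. Their solvability therefore cannot come from the symmetry mechanism of \cite{BBE,E}.

In section 5 we complete the classification for all $d\ge2$ and prove exact energy returns on these larger manifolds. Section 6 contains examples.

\section{Three-dimensional invariant manifolds}

Throughout, the $f_n$ are real and nonzero, $w_n=f_n^2$, and $F$ has radius of convergence $x_c\in(0,\infty]$. Rescaling $A$ and $p$, we set $w_0=w_1=1$. We write $u_n=\alpha_n/f_n$ and $x=|p|^2$.

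We call the set of pairs $(n,m)$ with $n+m=M$ the {\em level} $M$. For symmetric functions of $(n,m)$, define
\beq
(L\phi)(n,m)=\sum_{k+l=n+m}\frac{f_kf_l}{f_nf_m}\,C_{nmkl}\,\phi(k,l),\qquad
\ip{\phi}{\psi}_M=\sum_{n+m=M}w_nw_m\,\phi\,\psi .
\eeq
Choosing $C$ is the same as choosing, on each level, a real operator $L$ that is symmetric for $\ip{\cdot}{\cdot}_M$. With $(u\otimes u)(n,m)=u_nu_m$, equation (\ref{res}) reads
\beq\label{resL}
i\dot u_n=\sum_m w_m\bar u_m\,L(u\otimes u)(n,m).
\eeq

Put $s=n+m$ and $q=nm$, and note that $L$ commutes with multiplication by functions of $s$. Let $\V_d$ be the space of symmetric polynomials of degree at most $d$ in each of $n$ and $m$. Equivalently, $\V_d$ consists of the polynomials of total degree at most $d$ in $s$ and $q$. It has the basis $s^ie_j$ with $i+j\le d$, where
\beq
e_j=\prod_{i=0}^{j-1}(n-i)(m-i),\qquad e_0=1,\quad e_1=q .
\eeq

We call $\M_d$ {\em invariant} if, for each $A$ of degree $d$ and all small $p\neq0$, the sum over $m$ in (\ref{resL}) converges and defines a vector tangent to $\M_d$. The basic criterion is \textbf{Proposition 2.1}: \textit{$\M_d$ is invariant if and only if $Le_j\in\V_{j+1}$ for $0\le j\le d$. Convergence and tangency then hold for all $0<x<x_c$.}

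\pf The tangent space at $u_n=A(n)p^n$ consists of $p^n$ times polynomials of degree at most $d+1$. The right-hand side of (\ref{resL}) is $p^n$ times
\beq\label{rhs}
\sum_m w_mx^m\,\overline{A(m)}\;L(A\otimes A)(n,m).
\eeq
If $\M_d$ is invariant, the finite difference of order $d+2$ in $n$ annihilates (\ref{rhs}) for all small $x$, and hence annihilates each Taylor coefficient. So it annihilates $L(A\otimes A)(n,m)$ whenever $A(m)\ne0$, and by continuity for all $A$ of degree at most $d$.

The products $A\otimes A$ span $\V_d$. A symmetric function that is a polynomial of degree at most $d+1$ in $n$ for each $m$ belongs to $\V_{d+1}$. Thus $L\V_d\subset\V_{d+1}$. Applying this to $e_j$ and $s^{d-j}e_j$ gives $Le_j\in\V_{j+1}$.

Conversely, these conditions imply $L\V_d\subset\V_{d+1}$. Then (\ref{rhs}) converges for $x<x_c$ to a polynomial of degree at most $d+1$ in $n$.
\done

It remains to impose the symmetry of $L$. We say that a polynomial $\phi$ is {\em null} for the weights $w$ if $\ip1\phi_M=0$ for all $M$. We need \textbf{Proposition 2.2}: \textit{for any positive weights, either $\V_2$ has no nonzero null element, or its null elements are the multiples of a single polynomial}
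\beq\label{P}
P=\kappa\,q+\mu\,q(s-2)+\nu\,e_2-\tfrac12\big[n(n-1)+m(m-1)\big].
\eeq
\textit{The polynomial $P$ is null if and only if $F$ satisfies} (\ref{ode}).

\pf The four polynomials appearing in (\ref{P}), together with $1$ and $s$, form a basis of $\V_2$. In a null element, levels 0 and 1 force the coefficients of $1$ and $s$ to vanish. If the coefficient of the square bracket also vanishes, levels 2, 3 and 4 eliminate $q$, $q(s-2)$ and $e_2$ in turn. This proves the first statement. The second follows from
\beq\label{form}
\sum_Mx^M\ip1P_M=\mathcal P(v),\qquad \mathcal P(v)\equiv\kappa v_1^2+2\mu v_1v_2+\nu v_2^2-v_0v_2,
\eeq
where $v=(v_0,v_1,v_2)=(F,xF',x^2F'')$.
\done

Since $P(0,M)=-M(M-1)/2$, equation (\ref{ode}) is equivalent to the recursion
\beq\label{rec}
w_M=\frac1{M(M-1)}\sum_{n=1}^{M-1}P(n,M-n)\,w_nw_{M-n},\qquad M\ge2 .
\eeq
We call $(\kappa,\mu,\nu)$ {\em admissible} if all the resulting $w_M$ are positive. Since $w_2=\kappa/2$ and $w_3=w_2P(1,2)/3$, this requires
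\beq\label{low}
\kappa>0,\qquad P(1,2)>0 .
\eeq
By Proposition 2.2, different admissible triples give different weights.

The classification for $d=1$ is \textbf{Proposition 2.3}: \textit{$\M_1$ is invariant if and only if}
\beq\label{sumid}
L1=g,\qquad Lq=gq+\lambda P,\qquad g=\omega_0+\omega_1s+\omega_2q,
\eeq
\textit{with real constants $\omega_i$ and $\lambda$, where either $\lambda=0$ and the weights are arbitrary, or $\lambda\ne0$ and the weights are given by} (\ref{rec}) \textit{for an admissible triple. All these possibilities occur, and the general interaction coefficients are}
\begin{align}\label{genC}
C_{nmkl}={}&\tfrac12\,g(n,m)(\delta_{nk}+\delta_{nl})+C^\perp_{nmkl}\\
&+\lambda f_nf_mf_kf_l\big[P(n,m)\theta(k,l)+\theta(n,m)P(k,l)-E_M\,\theta(n,m)\theta(k,l)\big].\nonumber
\end{align}
\textit{Here $M=n+m$, $E_M=\ip qP_M$, and $\theta$ is the linear combination of $1$ and $q$ on level $M$ with $\ip\theta1_M=0$ and $\ip\theta q_M=1$. The second line is omitted for $M\le1$. The term $C^\perp$ is any set of interaction coefficients whose operator annihilates $1$ and $q$.}

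\pf By Proposition 2.1, invariance means that $g\equiv L1\in\V_1$ and $Lq\in\V_2$. The symmetry of $L$ gives $\ip1{Lq}_M=\ip gq_M$. So $Lq-gq$ is null, and Proposition 2.2 yields (\ref{sumid}). Conversely, (\ref{sumid}) implies invariance.

For $M\ge2$ the function $q$ is not constant on level $M$, so $\theta$ exists. Without $C^\perp$, formula (\ref{genC}) defines the symmetric operator
\[
\phi\mapsto g\phi+\lambda\big[P\ip\theta\phi_M+\theta\ip P\phi_M-E_M\theta\ip\theta\phi_M\big].
\]
It satisfies (\ref{sumid}), because $P$ is null and vanishes on levels 0 and 1. Two solutions of (\ref{sumid}) differ by a term $C^\perp$.
\done

The summation identities of \cite{BBE} are the special case
\beq\label{dict}
g=1,\qquad \mu=\nu=0,\qquad \kappa=2\gamma,\qquad\lambda=2\beta-1,
\eeq
where $\beta$ and $\gamma$ are the parameters used there. With $\epsilon=\kappa-1=1/G$, the corresponding weights in our normalization are
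\beq\label{old}
F=(1-\epsilon x)^{-1/\epsilon},\qquad \rho_n\equiv\frac{(n+1)w_{n+1}}{w_n}=1+\epsilon n ,
\eeq
and $F=e^x$ if $\epsilon=0$.

To describe the other weights, we reduce (\ref{ode}) to first order. Let $D=x\partial_x$ and
\beq
r=\frac{xF''}{F'},\qquad Q=\kappa+2\mu r+\nu r^2,\qquad \Delta=\kappa-\nu r^2,\qquad R=(1+r)Q-r .
\eeq
Let $\chi_j=D^j\ln F$ be the cumulants of the probability distribution $w_nx^n/F$. Equation (\ref{ode}) says that $\chi_1=r/Q$. We compute $\chi_2$ in two ways, as $\chi_1(1+r-\chi_1)$ and as $D(r/Q)=\Delta\,Dr/Q^2$. This gives
\beq\label{first}
\chi_1=\frac rQ,\qquad \chi_2=\frac{rR}{Q^2},\qquad \Delta\,Dr=rR .
\eeq
Now $r$ and $Dr$ are the mean and variance of the distribution $(n+1)w_{n+1}x^n/F'$. For admissible triples, $r$, $Dr$, $\chi_1$ and $\chi_2$ are therefore positive on $(0,x_c)$, and so are $Q$, $R$ and $\Delta$. In particular, $r$ increases from 0 to a limit $r_*\le\infty$ and can replace $x$ as a coordinate.

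The range of the parameters is described by \textbf{Proposition 2.4}: \textit{every triple with}
\beq\label{region}
\kappa>0,\qquad\mu\ge0,\qquad\nu\ge0,\qquad\kappa+2\mu\ge1
\eeq
\textit{is admissible. Every admissible triple is of one of two types:}
\begin{itemize}
\item[(a)] \textit{$\nu=0$, $\mu\ge0$ and $r_*=\infty$. If $\mu=0$, then $\kappa\ge1$.}
\item[(b)] \textit{$\nu>0$, $r_*=\sqrt{\kappa/\nu}$ and $x_c<\infty$. As $x\to x_c$, the functions $F$, $F'$, $Q$ and $R$ have finite positive limits, and}
\beq\label{asym}
x_c-x\asymp(r_*-r)^2,\qquad \sum_nn^\tau w_nx^n\asymp(x_c-x)^{5/2-\tau}\quad\textit{for }\tau>5/2 .
\eeq
\end{itemize}
Here $\asymp$ means that the ratio stays between two positive constants.

\pf Under (\ref{region}), $rR/\Delta=r+O(r^2)$ has nonnegative Taylor coefficients. By (\ref{first}) and induction, so does the series $r=\kappa x+\dots$. Hence $F'=\exp\int_0^x r\,dx/x$ has positive coefficients. The series converge near 0, since (\ref{first}) integrates to $\kappa x=r\exp\int_0^r(\Delta/R-1)\,dr/r$.

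Now take any admissible triple. If $r_*=\infty$, both $\Delta$ and
\[
R=\kappa+(\kappa+2\mu-1)r+(2\mu+\nu)r^2+\nu r^3
\]
are positive on $(0,\infty)$, which gives (a).

If $r_*<\infty$, then $x_c<\infty$, because the mean $r$ would diverge as $x\to\infty$. From $D\ln F'=r$ we see that $F$, $F'$ and $F''$ have finite limits at $x_c$. So $\chi_1$ and $\chi_2$ have finite positive limits, and $Q(r_*),R(r_*)>0$. If $\Delta(r_*)\ne0$, equation (\ref{first}) continues $F$ analytically through $x_c$. This contradicts Pringsheim's theorem that a series with positive coefficients is singular at its radius of convergence. Thus $\nu r_*^2=\kappa$.

The function $d\ln x/dr=\Delta/(rR)$ has a simple zero at $r_*$. This gives the first relation in (\ref{asym}), as well as $D^3F\sim\text{const}\cdot(x_c-x)^{-1/2}$. We now use the Hardy-Littlewood-Karamata theorem \cite{FS}: for $a_n\ge0$ and $\eta>0$, one has $\sum a_ny^n\sim(1-y)^{-\eta}$ as $y\uparrow1$ if and only if $\sum_{n\le K}a_n\sim K^\eta/\Gamma(\eta+1)$. It gives
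\beq\label{avg}
\sum_{n\le K}n^\tau w_nx_c^n\sim\text{const}\cdot K^{\tau-5/2}
\eeq
for $\tau=3$. Summation by parts extends this to all $\tau>5/2$, and the same theorem then yields the second relation.
\done

\section{Energy returns and cascades}

The term $g$ in (\ref{sumid}) contributes $[\omega_0N+\omega_1J+n(\omega_1N+\omega_2J)]u_n$ to (\ref{resL}). It is removed by a phase rotation $u_n\mapsto e^{i(\vartheta_0+n\vartheta_1)t}u_n$, which does not affect the spectrum. For $\lambda=0$ the spectrum is therefore frozen. In this section we take $\lambda\ne0$ and, rescaling time, set $g=0$ and $\lambda=1$.

To include $p=0$, we put $c=ap$, so that $u_n=bp^n+cnp^{n-1}$ and $L(u\otimes u)=c^2p^{s-2}P$. Write $P=P_0(m)+nP_1(m)+n(n-1)P_2(m)$, where
\[
P_0=-\tfrac12m(m-1),\qquad P_1=\kappa m+\mu m(m-1),\qquad P_2=-\tfrac12+\mu m+\nu m(m-1).
\]
Then (\ref{resL}) is satisfied if
\beq\label{red}
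i\dot b=c^2X_0,\quad i(\dot c+b\dot p)=c^2X_1,\quad i\dot p=cX_2,\qquad X_j=\sum_mw_m\bar u_m\,p^{m+j-2}P_j(m).
\eeq
No negative powers of $p$ occur, so this system is real analytic for $x<x_c$. In this section, a solution means a solution of (\ref{red}). The series for $N$, $J$, $H$ and their time derivatives converge geometrically, so these quantities are conserved.

Following the strategy of \cite{CF,BBE}, we use them to obtain an equation for one variable. The outcome is \textbf{Proposition 3.1}: \textit{the quantity $\sigma=|c|^2F'R/\Delta$ is conserved, the spectrum is a function of $r$, $N$, $J$ and $\sigma$, and $\dot r^2=V(r)$, where}
\beq\label{V}
V(r)=\sigma r\Delta\,\big[N-J+(N+\sigma)r\big]-\tfrac14\big(JQ-Nr-\sigma U\big)^2
\eeq
\textit{and $U=rQ+(1+r)\Delta=\kappa+2\kappa r+(2\mu-\nu)r^2$.} Since $V$ is a polynomial of degree at most four, $r(t)$ is an elliptic function, possibly degenerate.

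\pf We compute at $p\ne0$, and the identities extend to $p=0$ by continuity. As $P$ is null, $H=|a|^4E(x)$ with $E=\sum_ME_Mx^M$. Inserting the factor $q=nm$ in (\ref{form}) replaces $v$ by $Dv$, so $E=\mathcal P(Dv)$. We have $v=xF'\,y(r)$ with $y=(Q/r,1,r)$. Since $\mathcal P(y)=0$ identically, $y$ is $\mathcal P$-orthogonal to itself and to $y'=(\nu-\kappa/r^2,0,1)$. Moreover $\mathcal P(y')=\kappa/r^2$. Therefore
\beq\label{E}
E=\kappa\,(xF'Dr/r)^2=\kappa\,(xF'R/\Delta)^2 ,
\eeq
and $H=\kappa\sigma^2$.

Let $\hat b=b+\chi_1a$ and $\zeta=F\chi_2\,a\,\overline{\hat b}$. Since $F\chi_2=xF'R/Q$, we have
\[
S\equiv F\chi_2|a|^2=\sigma\Delta/Q .
\]
Summing $|\alpha_n|^2=w_nx^n|\hat b+(n-\chi_1)a|^2$ gives
\beq\label{NJ}
N=F|\hat b|^2+S,\qquad J=J_0+2\Re\zeta,\qquad J_0\equiv\chi_1N+S\chi_3/\chi_2 .
\eeq
These relations express $|a|^2$, $|\hat b|^2$ and $\Re\zeta$, and hence the spectrum, through $r,N,J,\sigma$. Applying $D$ to $\chi_2=\chi_1(1+r-\chi_1)$ yields $\chi_3/\chi_2=1+r-2r/Q+rQ/\Delta$. Thus
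\beq\label{J0}
QJ_0=Nr+\sigma U-2rS .
\eeq

From the last equation of (\ref{red}),
\[
\frac{\dot x}x=2\Im(a\bar b)\Big(-\frac F2+\mu xF'+\nu x^2F''\Big)=-\Im(a\bar b)\,\frac{xF'\Delta}r .
\]
By (\ref{first}), this means $\dot r=-Q\Im\zeta$. As $|\zeta|^2=\chi_2S(N-S)$, we obtain
\beq\label{V2}
\dot r^2=Q^2\Big[\Pi-\tfrac14(J-J_0)^2\Big],\qquad \Pi\equiv\chi_2S(N-S).
\eeq
With $Y=JQ-Nr-\sigma U$, the right-hand side equals
\[
rS\big[(1+r)Q-r\big](N-S)-\tfrac14(Y+2rS)^2=rS\big[(1+r)(NQ-\sigma\Delta)-Nr-Y\big]-\tfrac14Y^2 .
\]
The last square bracket is $Q[N-J+(N+\sigma)r]$, and $SQ=\sigma\Delta$. This gives (\ref{V}).
\done

Solutions with $\sigma=0$ are stationary, so we assume $\sigma>0$ from now on. For $\nu>0$ we set
\beq
J_*=J_0(r_*)=r_*\Big(\frac N{Q(r_*)}+\sigma\Big).
\eeq
The bounded motions are covered by \textbf{Proposition 3.2}: \textit{if $\nu=0$, or if $\nu>0$ and $J\ne J_*$, the solution is global and $\sup_t x<x_c$. For any $\nu$ and any given $N$ and $\sigma$, the spectrum is periodic or constant for all but finitely many values of $J$. If $\nu=0$ and $\mu>0$, the ratio $\sup_t(1+r)/\inf_t(1+r)$ is bounded by a constant depending only on $\kappa$ and $\mu$.} The last statement extends Proposition 2.5 of \cite{BBE}.

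\pf For $\nu=0$, the leading term of $V$ is $-\mu^2\sigma^2r^4$ if $\mu>0$, and $-\frac14[N^2+4\kappa(\kappa-1)\sigma^2]r^2$ if $\mu=0$. For $\nu>0$, we have $V(r_*)=-\frac14Q(r_*)^2(J-J_*)^2$. In the stated cases $V$ is thus negative near $r_*$, and $r$ stays away from $r_*$. Since $|b|^2+|bp+c|^2\le N$, the solution is global.

Being analytic, $r(t)$ is either constant or solves $\ddot r=V'(r)/2$. So it is periodic unless it approaches a multiple root of $V$. In (\ref{V2}), $\Pi$ and $J_0$ are rational functions of $r$ that do not involve $J$. If $\Pi\equiv0$, then $r$ is constant. Otherwise, a multiple root in $[0,r_*)$ requires $J$ to be a value of $J_0$ at a zero of $\Pi$, or a critical value of one of the algebraic functions $J_0\pm2\sqrt\Pi$. There are finitely many such values.

Finally, let $\nu=0$ and $\mu>0$, so that $Q=\kappa+2\mu r$. All implied constants below depend only on $\kappa$ and $\mu$. Since $rR/Q^3$ is bounded, $\Pi=O(\sigma N)$, and (\ref{V2}) gives $J-J_0=O(\sqrt{\sigma N})$. Using $2\mu U=Q^2+2\mu\kappa-\kappa^2$ in (\ref{J0}), we find
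\[
2\mu J_0=N+\sigma Q-\kappa N/Q+O(\sigma/Q).
\]
Here $\kappa\sigma/Q=S\le\min(\sigma,N)\le\sqrt{\sigma N}$. Writing $Q=\sqrt{\kappa N/\sigma}\,e^\varphi$, we conclude that
\[
2\sinh\varphi=\frac{2\mu J-N}{\sqrt{\kappa\sigma N}}+O(1).
\]
The first term on the right is conserved, and $(\sinh\varphi)'\ge1$. So $\varphi$ stays in an interval of length $O(1)$, and the claim follows from $Q\asymp1+r$.
\done

To describe the remaining case, we use the Sobolev norms $\|\alpha\|_\xi^2=\sum_n(1+n)^{2\xi}|\alpha_n|^2$. We prove \textbf{Proposition 3.3}: \textit{let $\nu>0$. For all $N,\sigma>0$ there are solutions with $J=J_*$ for which $r$ reaches $r_*$ at a finite time $T$. For every such solution, as $t\uparrow T$,}
\beq\label{blow}
\|\alpha\|_\xi\asymp(T-t)^{2-4\xi}\quad\textit{for all }\xi>\tfrac12,\qquad |\alpha_n|^2\to\frac{N\,w_nx_c^n}{F(x_c)} .
\eeq
\textit{The limiting spectrum carries all of $N$, while the part $\sigma r_*$ of $J$ escapes to infinite mode numbers.}

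\pf The function $\Pi$ has a simple zero at $r_*$ and is positive just below it. For $J=J_*$, the function $(J-J_0)^2$ vanishes there at least to second order. So $V$ has a simple zero at $r_*$ and is positive on some interval $(r_-,r_*)$.

Any $r$ in this interval occurs as initial data. We fix $|p|$ from $r$ and $|a|$ from $\sigma$, and then fix $\hat b$ by $\zeta=(J-J_0)/2-i\sqrt V/Q$. By (\ref{NJ}) and (\ref{V2}), this state has the prescribed $N$ and $J$, and $\dot r>0$. Hence $r$ reaches $r_*$ in finite time, with $r_*-r\asymp(T-t)^2$.

Put $\delta=x_c-x$. Proposition 2.4 gives $\delta\asymp(T-t)^4$ and $|a|^2\asymp\Delta\asymp\delta^{1/2}$. In particular $a\to0$ and $F|\hat b|^2\to N$, which gives the limiting spectrum. Its first moment is $Nr_*/Q(r_*)=J-\sigma r_*$.

By (\ref{asym}), the sequence $f_nna\,p^n$ has squared norm of order $\delta^{1/2}\delta^{1/2-2\xi}=\delta^{1-2\xi}$. The sequence $f_nb\,p^n$ has squared norm $O(\delta^{5/2-\tau})$ for any $\tau>\max(2\xi,5/2)$. This is of lower order, since we may take $\tau<2\xi+3/2$.
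\done

By (\ref{avg}), the limiting spectrum decays on average as $n^{-7/2}$. For comparison, the finite-time cascades of \cite{B,BG,BCEI} end either in a condensate in mode 0 or in a spectrum $n^{-5/2}$. The rate in (\ref{blow}) coincides with the condensation rate of \cite{BG}, although here every mode remains excited.

\section{Conserved bilinears}

We call $\sum z_{nk}\bar\alpha_n\alpha_k$ a {\em conserved bilinear} if its Poisson bracket with $H$ vanishes identically as a formal quartic expression. Up to normalization, the bilinear found in \cite{BBE} for the weights (\ref{old}) is
\beq\label{Z}
Z=\sum_nn\,w_n\,\bar u_nu_{n-1} .
\eeq
A converse is provided by \textbf{Proposition 4.1}: \textit{let $\M_1$ be invariant with $\lambda\ne0$. Every conserved bilinear is a linear combination of $N$, $J$, $Z$ and $\bar Z$. Moreover, $Z$ can be conserved only if $\mu=\nu=0$ and $g$ is constant.} This holds for every choice of $C^\perp$ in (\ref{genC}).

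\pf Since $L$ preserves levels, the diagonals $n-k=j$ of a conserved bilinear are conserved separately. Taking complex conjugates, we may assume $j\ge0$. Write such a diagonal as $\sum_nw_nz_n\bar u_nu_{n-j}$, with $z\not\equiv0$ and $z_n=0$ for $n<j$. By (\ref{resL}), its time derivative is $\frac i2\sum_M\ip{\bar u\otimes\bar u}{[L,\K]\,u\otimes u}_M$, where
\[
(\K\phi)(n,m)=z_n\,\phi(n-j,m)+z_m\,\phi(n,m-j).
\]
Conservation therefore means $[L,\K]=0$.

If $j\ge1$, the identities $\ip g{\K1}_M=\ip1{\K g}_M$ read
\[
\Big(\sum_nw_nz_nx^n\Big)\big(\omega_1F+\omega_2\,xF'\big)=0,
\]
so $\omega_1=\omega_2=0$. If $j=0$, $\K$ is a multiplication operator. In both cases $L-g$ commutes with $\K$, and
\[
\lambda\ip P{z_n+z_m}_M=\ip{(L-g)q}{\K1}_M=\ip q{\K(L-g)1}_M=0 .
\]
For $M\ge2$ we have $P(0,M)\ne0$, so this relation determines $z_M$ from the earlier terms. Every affine sequence solves it, because $P$ is null. Hence $z_n$ is affine in $n$.

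For $j=0$ we obtain $N$ and $J$. For $j\ge2$ the conditions $z_0=z_1=0$ contradict $z\not\equiv0$. For $j=1$ we may take $z_n=n$, which gives $Z$. In this last case $L-g$ also commutes with the adjoint operator
\[
(\K^*\phi)(n,m)=\rho_n\,\phi(n+1,m)+\rho_m\,\phi(n,m+1),\qquad\rho_n=(n+1)w_{n+1}/w_n .
\]
The same argument shows that $\rho_n$ is affine. The weights are then (\ref{old}), and Proposition 2.2 gives $\mu=\nu=0$.
\done

\section{Higher-dimensional invariant manifolds}

By Proposition 2.1, invariance of $\M_d$ implies invariance of $\M_1,\dots,\M_{d-1}$. The action of $L$ on $\V_1$ in fact determines its action on $\V_d$. This follows from \textbf{Proposition 5.1}: \textit{if $\M_d$ is invariant and $L\V_1=0$, then $L\V_d=0$.}

\pf Let $2\le j\le d$ and $\phi=Le_j\in\V_{j+1}$. Like $e_j$, the polynomial $\phi$ vanishes on all levels below $2j$. For $i\le j-2$, the polynomial $\phi(i,\cdot)$ thus has at least $j+2$ zeros, and so vanishes identically.

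On each of the levels $2j$ and $2j+1$, this confines $\phi$ to two unordered pairs, which have different values of $q$. By the symmetry of $L$, $\phi$ is orthogonal to $1$ and $q$, so it vanishes on these levels too. Now $\phi(j-1,\cdot)$ and $\phi(j,\cdot)$ also have at least $j+2$ zeros. Hence $\phi$ is a constant multiple of $e_{j+1}$, and orthogonality to $1$ gives $\phi=0$.
\done

For the weights (\ref{old}) with $\epsilon\ge0$, consider
\beq\label{Lam}
(\Lambda\phi)(n,m)=\tfrac12m\rho_n\big[\phi(n,m)-\phi(n+1,m-1)\big]+\tfrac12n\rho_m\big[\phi(n,m)-\phi(n-1,m+1)\big].
\eeq
This is the classical difference operator of the Hahn polynomials, or of the Krawtchouk polynomials if $\epsilon=0$. It arises from the Casimir operator in tensor products of representations of $su(1,1)$ or of the oscillator algebra; see \cite{KV} for the former. It is symmetric, because $w_nw_m\,m\rho_n=w_{n+1}w_{m-1}(n+1)\rho_{m-1}$. Directly from (\ref{Lam}), we have $\Lambda\V_j\subset\V_{j+1}$, $\Lambda1=0$ and $\Lambda q=P$, where $P$ corresponds to the triple $(1+\epsilon,0,0)$.

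The classification is completed by \textbf{Proposition 5.2}: \textit{for $d\ge2$, the manifold $\M_d$ is invariant if and only if one of the following holds, with some $g\in\V_1$:}
\begin{itemize}
\item[(a)] \textit{$L=g$ on $\V_d$. The weights are arbitrary, and the spectrum on $\M_d$ is frozen.}
\item[(b)] \textit{The weights are} (\ref{old}) \textit{with $\epsilon\ge0$, and $L=g+\lambda\Lambda$ on $\V_d$ with $\lambda\ne0$.}
\end{itemize}
\textit{On the orthogonal complement of $\V_d$ in each level, $L$ is an arbitrary symmetric operator.}

\pf Sufficiency follows from Proposition 2.1. Conversely, if $\M_d$ is invariant, then (\ref{sumid}) holds. For $\lambda=0$, Proposition 5.1 applied to $L-g$ gives (a). For $\lambda\ne0$ it is enough to show that $\mu=\nu=0$, since Proposition 5.1 then applies to $L-g-\lambda\Lambda$. We may assume $g=0$ and $\lambda=1$.

We begin with an observation on (\ref{ode}). Suppose that $F'$ also solves an equation of this type, with parameters $(\tilde\kappa,\tilde\mu,\tilde\nu)$, and let $\tilde r=xF'''/F''$. Applying (\ref{first}) to $F$ and to $F'$ gives
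\beq\label{rr}
\tilde r=r-1+\frac R\Delta=r\,\frac{2\kappa+2\mu-1+2(\mu+\nu)r}{\kappa-\nu r^2},\qquad r=\frac{\tilde r}{\tilde\kappa+2\tilde\mu\tilde r+\tilde\nu\tilde r^2}.
\eeq
These rational maps are mutually inverse, so both have degree one. Since $\kappa,\tilde\kappa>0$, we read off
\beq\label{obs}
\tilde\nu=0,\qquad \nu=0\ \Rightarrow\ \mu=0,\qquad \tilde\mu=0\ \Rightarrow\ \nu=0 .
\eeq

Let $w'$ and $w''$ be the Taylor coefficients of $F'$ and $F''$, and mark the corresponding scalar products with primes. The polynomial $Le_2\in\V_3$ vanishes on levels 0 to 3, and hence on the whole line $n=0$. So $Le_2=nm\,\psi(n-1,m-1)$ with $\psi\in\V_2$. The relation $\ip1{Le_2}_M=0$ says that $\psi$ is null for $w'$. Using this, we have for $M\ge4$
\begin{align*}
\ip q{Le_2}_M&=\ip{(n+1)(m+1)}\psi'_{M-2}=\ip q\psi'_{M-2}=\ip1{\psi(n+1,m+1)}''_{M-4},\\
\ip{Lq}{e_2}_M&=\ip1{P(n+2,m+2)}''_{M-4}.
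\end{align*}
The two left-hand sides agree. Therefore
\[
\Psi=\psi(n+1,m+1)-P(n+2,m+2)\in\V_2
\]
is null for $w''$.

Suppose that $\psi=0$. Levels 0 and 1 then give $P(2,2)=P(2,3)=0$. As $P(2,\cdot)$ has degree at most two and $P(2,0)=-1$, it follows that $P(2,1)=-1/3$, which contradicts (\ref{low}).

So $\psi\ne0$. By Proposition 2.2, $F'$ solves an equation of the form (\ref{ode}), and (\ref{obs}) holds. Since $\tilde\nu=0$, $\psi$ has no term $n^2m^2$, and the coefficient of $n^2m^2$ in $\Psi$ is $-\nu$. If $\nu\ne0$, then $\Psi\ne0$, so $F''$ solves an equation of the form (\ref{ode}) as well. The second statement of (\ref{obs}), applied to the pair $F',F''$, then gives $\tilde\mu=0$. The third, applied to $F,F'$, gives $\nu=0$, a contradiction. Thus $\nu=0$, and (\ref{obs}) gives $\mu=0$.
\done

We turn to the motion in case (b). As in section 3, we remove $g$ by a phase rotation, and we include $p=0$ by writing the ansatz as $u_n=\sum_{j\le d}c_j\,\partial_p^j\,p^n$ with $\epsilon|p|^2<1$. The energy returns of \cite{BBE} extend to every dimension by \textbf{Proposition 5.3}: \textit{in case} (b)\textit{, every nonzero solution within this ansatz is global, and its spectrum is periodic with period}
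\beq
T=\frac{4\pi}{|\lambda|\,\Omega},\qquad\Omega=\sqrt{(N+2\epsilon J)^2-4\epsilon|Z|^2}\ \ge N .
\eeq

\pf Let $(K_+u)_n=nu_{n-1}$, $(K_-u)_n=\rho_nu_{n+1}$ and $B=N+2\epsilon J$. The operators $K_\pm$ are mutually adjoint for the weights $w_n$. On the ansatz we may replace $L$ by $\lambda\Lambda$, and (\ref{resL}) becomes
\beq\label{lin}
i\dot u=\frac\lambda2\big(J+Bn-ZK_--\bar ZK_+\big)u .
\eeq
The Cauchy-Schwarz inequality gives $|Z|^2\le J(N+\epsilon J)$, so $\Omega\ge N$.

We first freeze $N$, $J$ and $Z$ at their initial values. The resulting linear equation is solved by $u_n=h(t)p(t)^n$ if
\[
i\dot p=\frac\lambda2\big(Bp-\epsilon Zp^2-\bar Z\big),\qquad i\dot h=\frac\lambda2(J-Zp)\,h .
\]
The first equation has the fixed point $p_0=2\bar Z/(B+\Omega)$, which lies in the domain $\epsilon|p|^2<1$. The map $p\mapsto z=(p-p_0)/(1-\epsilon\bar p_0p)$ preserves this domain and turns the equation into $i\dot z=\lambda\Omega z/2$. So $p(t)$ has period $T$ and, by the mean value property, time average $p_0$. Consequently
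\[
h(T)/h(0)=\exp[-i\lambda T(J-Zp_0)/2],
\]
which is a phase independent of $p(0)$. Differentiating these solutions up to $d$ times in $p(0)$, and taking linear combinations, produces all initial data of our ansatz. The solutions so obtained stay in the ansatz and return at time $T$ up to the same phase.

It remains to check that freezing the coefficients was consistent. The linear flow conserves $N$. Using $[n,K_\pm]=\pm K_\pm$ and $[K_-,K_+]=1+2\epsilon n$, we find that the running values $J_t$ and $Z_t$ obey
\[
\dot J_t=\frac{i\lambda}2\big(\bar ZZ_t-Z\bar Z_t\big),\qquad\dot Z_t=\frac{i\lambda}2\big(BZ_t-Z(N+2\epsilon J_t)\big).
\]
The initial values $(J,Z)$ are an equilibrium of this system. Hence the solutions constructed above satisfy the nonlinear equation.
\done

\section{Known and new cases}

\subsection{The systems of Biasi, Bizo\'n and Evnin}

All the physical examples listed in \cite{BBE} are of the form (\ref{dict}). For instance, the conformal flow has $(\kappa,\lambda)=(\frac32,-\frac13)$, and the lowest Landau level equation has $(\kappa,\lambda)=(1,-\frac12)$. For $\mu=\nu=0$ the polynomial (\ref{V}) is quadratic, and for $\kappa>1$ the variable $(1-1/\kappa)r$ obeys the oscillator equation of \cite{BBE}. On $\M_1$, these systems coincide with the one given by $L=1+\lambda\Lambda$. A related comparison with a quadratic interaction has been used for quantum states of rotating bosons \cite{HV}.

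The same class contains examples for every $d$. On each level, $\Lambda$ acts triangularly on polynomials in $q$, with the eigenvalue $\ell_j=j[2+\epsilon(2j-1)]$ in degree $j$. Its Hamiltonian $J(N+\epsilon J)-|Z|^2$ conserves $Z$. By the commutation criterion of section 4, so does the Hamiltonian of any function of $\Lambda$. Let $L$ equal $1+\lambda\ell_j$ on the eigenspaces with $j\le d$, and zero on the others. This bounded operator defines a system that conserves $Z$ and has exact energy returns on the $(d+2)$-dimensional manifold $\M_d$.

\subsection{Explicit weights with a homoclinic orbit}

Take $(\kappa,\mu,\nu)=(1,2,0)$, so that $Dr=r(1+2r)^2$. In terms of $z=r/(1+2r)$, the solution is $x=ze^{-2z}$ and $F'=e^z$. Lagrange inversion gives
\beq
f_n^2=\frac{(2n-1)^{n-2}}{n!}=1,\ 1,\ \tfrac12,\ \tfrac56,\ \tfrac{49}{24},\ \dots
\eeq
For $N=J=\sigma=1$ we have $V=r^2[2-\frac14(1-4r)^2]$. The nonconstant solution rises to $r=(1+2\sqrt2)/4$, and its spectrum tends to $\delta_{n1}$ as $t\to\pm\infty$. So the exceptional values of $J$ in Proposition 3.2 do occur.

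\subsection{Blow-up from two modes}

Let (\ref{region}) hold with $\nu>0$. By (\ref{E}), $E_M>0$ for $M\ge2$. A simple solution of (\ref{sumid}) with $g=0$ and $\lambda=1$ is then
\beq\label{rank1}
C_{nmkl}=f_nf_mf_kf_l\,\frac{P(n,m)P(k,l)}{E_{n+m}}\qquad(n+m\ge2),
\eeq
with $C=0$ on levels 0 and 1.

These couplings grow slowly. The series $r(x)$ has nonnegative coefficients, and those of $x$, $x^3$ and $x^4$ are positive. So $|r|<r_*$ on the circle $|x|=x_c$, except at $x_c$. Equation (\ref{first}) therefore continues $r$ through the rest of this circle, while at $x_c$ it has a square-root branch point. The leading singular terms of $F$ and $E$ are $(x_c-x)^{5/2}$ and $(x_c-x)^{-1}$. A unique dominant algebraic singularity $(x_c-x)^{-\eta}$ produces coefficients of order $n^{\eta-1}x_c^{-n}$ \cite[Chapter VI]{FS}. Hence $w_nx_c^n\asymp n^{-7/2}$, $E_Mx_c^M\asymp1$, and
\beq
|C_{nmkl}|\le\text{const}\cdot\big[(n+1)(m+1)(k+1)(l+1)\big]^{1/4}.
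\eeq

Now choose $(\kappa,\mu,\nu)=(1,0,4)$, $f_n>0$, and the initial data $\alpha_0=\alpha_1=1$, $\alpha_{n\ge2}=0$. Then $N=2$, $J=\sigma=1$, $r_*=\frac12$, and
\beq
\dot r^2=r(1-2r)(1+r+14r^2).
\eeq
By (\ref{red}), $i\dot p(0)=-\frac12$, so $r$ leaves zero. The solution blows up according to (\ref{blow}) at
\beq
T=\int_0^{1/2}\frac{dr}{\sqrt{r(1-2r)(1+r+14r^2)}},
\eeq
and exactly half of $J$ escapes to infinite mode numbers.

\section{Summary}

We have found all cubic resonant systems that preserve the ansatz (\ref{ansd}), for every degree $d\ge1$ and all real nonvanishing $f_n$. For $d=1$, the systems that transfer energy are given by (\ref{rec}) and (\ref{genC}). Their motion reduces to the quartic oscillator (\ref{V}), and cascades occur within the ansatz if and only if $\nu>0$. The weights of \cite{BBE} are the only ones in this family compatible with an extra conserved bilinear (Proposition 4.1). They are also the only ones that allow energy transfer on an invariant manifold with $d\ge2$ (Proposition 5.2), where the spectrum is always periodic (Proposition 5.3).

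Two questions remain. Admissibility of $(\kappa,\mu,\nu)$ is defined by positivity of the recursion (\ref{rec}). Proposition 2.4 gives explicit sufficient conditions and explicit necessary ones, but we have no closed form for the boundary of the admissible set. We also do not know whether a system with $(\mu,\nu)\ne(0,0)$ arises from a physical wave equation.

\end{document}
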